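\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\Zh}{\hat{\mathbb{Z}}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\C}{\mathcal{C}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\Gell}{G_{\mathrm{ell}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A direct construction of the Chern character]{A direct construction of the Chern character
for totally disconnected groups}
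\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 19L47, 46L80, 55N91}

\begin{abstract}
We give a short proof of Voigt's theorem that, for a totally disconnected group acting on simplicial
complexes, complexified equivariant $KK$-theory agrees with the bivariant equivariant cohomology of
Baum and Schneider. The Chern character is obtained from the singular chains of stable unitary groups,
which we organize into equivariant sheaves on the set of elliptic elements. No cyclic homology is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable, locally compact and totally disconnected group. The domain of the
Baum-Connes assembly map \cite{BCH} for $G$ is built from the Kasparov groups $KK^G_*(C_0(X),\CC)$ of proper
$G$-spaces $X$. The role of a Chern character is to compute such groups, up to torsion, by homological
algebra. Baum and Schneider \cite{BS} introduced a sheaf theoretic theory $H^*_G(X,Y)$ for this purpose and
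conjectured that it receives a bivariant character. For simplicial actions this is a theorem of Voigt
\cite{Voigt}. It states that if $X$ and $Y$ are finite dimensional locally finite $G$-simplicial complexes,
with $X$ proper and $G$-finite, then there is a Chern character
$$
ch^G_*: KK^G_*(C_0(X),C_0(Y)) \rightarrow \bigoplus_{j \in \ZZ} H^{*+2j}_G(X,Y)
$$
whose complexification is bijective. In this paper we give a short proof of this theorem.

For discrete groups, characters of this kind are due to Baum and Connes \cite{BC} and L\"uck \cite{Lueck},
and in bivariant form to Raven \cite{Raven}. Profinite groups were treated in \cite{BS}. Voigt's proof of the
general case rests on equivariant periodic and local cyclic homology \cite{Vepch}, \cite{Velch} and on an
equivariant Hochschild-Kostant-Rosenberg theorem \cite{Vbs}. It connects the two cyclic theories through two
intermediate ones, by means of an induction theorem which requires explicit homotopies and growth estimates.

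We use none of these results. Instead, we observe that the singular chains of the stable unitary group of a
$C^*$-algebra, with the Bott map inverted, form a functorial complex which computes $K_* \otimes \CC$. If an
elliptic element $t \in G$ normalizes a compact open subgroup $N$, then the coset $tN$ determines an action of
$\Zh$ on the fixed point algebra $A^N$ of any $G$-$C^*$-algebra $A$. These cosets form a basis for the topology
of the set of elliptic elements, so our complex gives rise to a complex of equivariant sheaves $\F(A)$. The
universal property of $KK^G$ makes $\F$ a functor from the Kasparov category to a derived category, and an
explicit chain map identifies $\F(C_0(Y))$ with the simplicial cochains of the fixed point sets in $Y$. The
Chern character is the effect of $\F$ on morphisms. On orbits it is the character map of a profinite group,
and the theorem follows from the five lemma.

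Several of the ingredients are borrowed. Restricting to $\Zh$ and applying Segal's localization \cite{Segal}
is the method of \cite{BS} for profinite groups. The universal property of $KK^G$ is also the source of the
Chern-Connes character in \cite{Velch}, and it is applied to $K$-theory spectra in \cite{DEKM}. The use of
rational stable homotopy theory for Chern characters goes back to Dold \cite{Dold}. Cocycles compatible with the
structure maps of a spectrum, and slant products with them, are familiar from the work of Hopkins and Singer
\cite{HS}. Closest in spirit is the paper of Proietti and Yamashita \cite{PY}, who replace cyclic homology by
rationalized $K$-theory spectra for ample groupoids with torsion-free isotropy, using $\infty$-categories.
What we add is the sheaf $\F(A)$ and its comparison with cochains. Together they take care of compact
subgroups and of the second variable, within ordinary homological algebra.

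The text is arranged as follows. In section \ref{secsheaves} we express the theory of Baum and Schneider in
terms of simplicial cochains. Section \ref{secchain} introduces the chain complex for $K$-theory, and section
\ref{secloc} the functor $\F$. The main theorem is proved in section \ref{secchern}. In section \ref{secfixed}
we record a fixed point formula for the character and deduce the computation of equivariant $K$-homology.

\section{Equivariant sheaves and bivariant equivariant cohomology} \label{secsheaves}

In this section we recall the definition of $H^*_G(X,Y)$ and compute it for simplicial complexes. Throughout,
$G$ is a group as in the introduction, and chains, cochains and sheaves have complex coefficients.

A $G$-simplicial complex is a countable simplicial complex with a simplicial action of $G$ such that the
stabilizer $G_\sigma$ of each simplex $\sigma$ is open and fixes $\sigma$ pointwise. It is proper if all
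$G_\sigma$ are compact, and $G$-finite if there are finitely many orbits of simplices. Except in theorem
\ref{thmhom}, all simplicial complexes are assumed to be finite dimensional and locally finite. We write
$C^\bullet_c(Y)$ for the finitely supported alternating simplicial cochains of $Y$, with coboundary
$\delta\omega = (-1)^q \omega \circ \partial$ in degree $q$. The fixed point set $Y^t$ of $t \in G$ is the
subcomplex spanned by the fixed vertices.

Let $\Gell$ be the set of elliptic elements of $G$, that is, of elements lying in a compact subgroup. The group
acts on it by conjugation. Let $t \in \Gell$ and let $C$ be the closed subgroup generated by $t$. A compact open
subgroup of $G$ has only finitely many $C$-conjugates. Intersecting them shows that $t$ normalizes arbitrarily
small compact open subgroups $N$. We call the resulting sets $U = tN$ \emph{elliptic cosets}. Since $tN$ lies in
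the compact group $CN$, they form a basis for the topology of $\Gell$. Note that $U$ determines $N = U^{-1}U$,
and that every $s \in U$ normalizes $N$ and satisfies $U = sN$.

An equivariant sheaf on a locally compact $G$-space is a sheaf with a compatible action of $G$ such that every
section is locally invariant under an open subgroup. These sheaves form an abelian category with enough
injectives, in which exactness is tested on stalks \cite{Schneider}. Injective objects are $c$-soft. Indeed, an
equivariant sheaf embeds into the sheaf of those of its discontinuous sections which are locally invariant under
an open subgroup. The latter is $c$-soft: a section near a compact set is $N$-invariant on an $N$-invariant
neighbourhood for some compact open subgroup $N$, and can be extended by zero.

For a $G$-simplicial complex $Y$ let
$$
\hat{Y} = \{(t,y) \in \Gell \times Y \mid t \cdot y = y\}
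$$
and let $\pi: \hat{Y} \rightarrow \Gell$ be the projection. We form the derived direct image with proper supports
$R\pi_!$ using equivariant injective resolutions. As these are $c$-soft, the usual base change formula applies,
and the stalk of $R^q\pi_!\mathcal{S}$ at $t$ is $H^q_c(Y^t,\mathcal{S})$.

\begin{definition}[\cite{BS}]
The bivariant equivariant cohomology of $X$ and $Y$ is
$$
H^n_G(X,Y) = \Ext^n(R\pi_!\CC_{\hat{X}}, R\pi_!\CC_{\hat{Y}}),
$$
where the hyperext is taken in the category of equivariant sheaves on $\Gell$.
\end{definition}

One may equally work with the modules of compactly supported sections of these sheaves, as is done in \cite{Vbs}.

Let $\C^p(Y)$ be the direct sum, over all $p$-simplices $\sigma$ of $Y$, of the constant sheaves on the open and
closed subsets $G_\sigma \cap \Gell$ of $\Gell$, each tensored with the orientation line of $\sigma$. With the
simplicial coboundary we obtain a complex $\C(Y)$ of equivariant sheaves whose stalk at $t$ is $C^\bullet_c(Y^t)$.
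Every $\omega \in C^\bullet_c(Y)$ defines a section $t \mapsto \omega|_{Y^t}$.

\begin{prop} \label{propcochains}
There is an isomorphism $R\pi_!\CC_{\hat{Y}} \cong \C(Y)$ in the derived category, natural for proper equivariant
simplicial maps.
\end{prop}

\begin{proof}
Let $\St(\sigma)$ be the union of the closed simplices containing $\sigma$. The sets
$$
Z_\sigma = \{(t,y) \in \hat{Y} \mid t \in G_\sigma,\ y \in \St(\sigma)\}
$$
form a locally finite family of closed subsets of $\hat{Y}$, and $Z_\sigma \subset Z_\tau$ if $\tau$ is a face of
$\sigma$. Let $\mathcal{S}^p$ be the direct sum of the constant sheaves on the sets $Z_\sigma$ with
$\dim \sigma = p$, again tensored with the orientation lines. Restriction and the simplicial coboundary make
$\mathcal{S}^\bullet$ a complex. Its stalk at $(t,y)$ is the cochain complex of the closed star in $Y^t$ of the
smallest simplex containing $y$. This star is a cone, so $\mathcal{S}^\bullet$ is a resolution of $\CC_{\hat{Y}}$.

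The fibre of $Z_\sigma$ over $t$ is empty if $t \notin G_\sigma$. Otherwise it is the closed star of $\sigma$ in
$Y^t$, which is compact and contractible. By base change the sheaves $\mathcal{S}^p$ are $\pi_!$-acyclic and
$\pi_!\mathcal{S}^\bullet = \C(Y)$. Finally, a proper equivariant simplicial map $f$ sends $Z_\sigma$ into
$Z_{f(\sigma)}$. Pulling back cochains therefore gives a map of resolutions, which yields naturality.
\end{proof}

Let $\D$ be the derived category of $\ZZ/2$-graded complexes of equivariant sheaves on $\Gell$, that is, their
homotopy category with quasi-isomorphisms inverted. We write $\D(\mathcal{M},\mathcal{N})$ for its morphism spaces
and $\mathcal{H}_i(\mathcal{M})$ for homology sheaves. From now on cochain complexes are graded by parity, so
that $\C(Y)$ is an object of $\D$.

\begin{prop} \label{prophom}
For a compact open subgroup $P \subset G$ and $\mathcal{M} \in \D$ we have
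\begin{equation} \label{eqorbit}
\D(\C(G/P),\mathcal{M}) \cong \Gamma(P,\mathcal{H}_0(\mathcal{M}))^P.
\end{equation}
If $X$ is a proper and $Y$ is an arbitrary $G$-simplicial complex, then there is a natural isomorphism
\begin{equation} \label{eqbs}
\D(\C(X),\C(Y)[n]) \cong \bigoplus_{j \in \ZZ} H^{n+2j}_G(X,Y).
\end{equation}
\end{prop}

\begin{proof}
The sheaf $\C(G/P)$ is the direct sum of the constant sheaves on the sets $gPg^{-1}$ for $gP \in G/P$. Hence
evaluation on the section $1$ of the summand belonging to $eP$ identifies $\Hom(\C(G/P),-)$ with $\Gamma(P,-)^P$.
This functor is exact, because $P$ is a compact totally disconnected space and taking invariants is exact on
smooth representations of $P$. So $\C(G/P)$ is projective and \eqref{eqorbit} follows.

If $X$ is proper, each $\C^p(X)$ is a direct sum of sheaves $\C(G/G_\sigma)$ of this type. Thus $\C(X)$ is a
bounded complex of projectives, and proposition \ref{propcochains} shows that $H^*_G(X,Y)$ is the cohomology of the
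bounded complex $\Hom(\C(X),\C(Y))$. The finite filtration of $\C(X)$ by degree shows that $\Hom(\C(X),-)$ also
preserves acyclicity of $\ZZ/2$-graded complexes. Hence the same $\Hom$-complex, graded by parity, computes the
left hand side of \eqref{eqbs}.
\end{proof}

\section{A chain complex for $K$-theory} \label{secchain}

In this section there is no group action. We construct a complex which computes complexified $K$-theory and lift
the classical Chern character to a chain map. All $C^*$-algebras are separable, $\Comp$ denotes the compact
operators, and $SA = C_0(\RR) \otimes A$.

Let $\U(A)$ be the space of $*$-homomorphisms $C_0(\RR) \rightarrow A \otimes \Comp$, with the topology of
pointwise convergence and base point $0$. The Cayley transform $x \mapsto (x-i)/(x+i)$ identifies $\U(A)$ with the
group of unitaries in $1 + A \otimes \Comp$. In particular $\pi_k\,\U(A) = K_{k+1}(A)$. For $x \in \RR$ and
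$v \in \CC$ put
$$
D_v(x) = \begin{pmatrix} x & v \\ \bar{v} & -x \end{pmatrix},
$$
a selfadjoint matrix with eigenvalues $\pm\sqrt{x^2 + |v|^2}$. Fixing an isomorphism
$\Comp \otimes M_2(\CC) \cong \Comp$ and writing $S^2 = \CC \cup \{\infty\}$, we obtain a natural map
$$
\beta: \U(A) \wedge S^2 \rightarrow \U(A), \qquad \beta(\phi,v)(f) = (\phi \otimes \id)(f(D_v)).
$$
The Cayley transform of $D_v(x)$ defines a homeomorphism $S^3 \rightarrow SU(2)$, and hence a generator of
$K_1(C_0(\CC \times \RR))$. It follows that $\beta$ acts on homotopy groups as multiplication by a generator of
$K_0(C_0(\CC))$, that is, by Bott periodicity.

Let $\tilde{C}_\bullet$ denote singular chains relative to the base point, and let $\times$ be the
Eilenberg-Zilber cross product of chains, which is natural and strictly associative. Choose a fundamental cycle
$z \in \tilde{C}_2(S^2)$ on which the Chern character of this generator has the value $1$. The formula
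$b(x) = \beta_*(x \times z)$ defines an operator of degree $2$ on $\tilde{C}_\bullet(\U(A))$ which commutes with
the boundary.

\begin{definition}
The $\ZZ/2$-graded complex $M(A)$ is given by
$$
M_0(A) = \varinjlim_k \tilde{C}_{2k+1}(\U(A)), \qquad M_1(A) = \varinjlim_k \tilde{C}_{2k}(\U(A)),
$$
where the limits are taken along $b$.
\end{definition}

Clearly $M$ is a functor from $C^*$-algebras to complexes, and $M(0) = 0$.

\begin{prop} \label{propM}
There is a natural isomorphism $H_*(M(A)) \cong K_*(A) \otimes \CC$. If $I \subset A$ is a closed ideal, then
$M(I)$ is a subcomplex of $M(A)$ and $M(A)/M(I) \rightarrow M(A/I)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We use two basic facts about spectra \cite[part III]{Adams}: the Hurewicz map
$\pi_* \otimes \CC \rightarrow H_*(-;\CC)$ is always bijective (Serre), and fibre sequences are cofibre sequences.

Placing $\U(A)$ in every odd degree and using $\beta$ as structure map, we obtain a spectrum with homotopy groups
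$K_*(A)$. Its homology is $H_*(M(A))$ by definition, which gives the first claim. Since paths of unitaries lift
along surjections of $C^*$-algebras, $\U(A) \rightarrow \U(A/I)$ is a Serre fibration with fibre $\U(I)$. The three
spectra thus form a fibre sequence, hence a cofibre sequence, and this gives the second claim.
\end{proof}

Recall that the classical Chern character $\ch: K_*(C_0(Z)) \otimes \CC \rightarrow H^*_c(Z)$ is a multiplicative
isomorphism \cite{AH}. In odd degree it is obtained by pulling back a universal class
$\ch \in \prod_k H^{2k+1}(\U(\CC))$, and the even case is related to the odd one by suspension.

\begin{prop} \label{propgamma}
For every simplicial complex $Z$ there is a quasi-isomorphism
$$
\gamma: M(C_0(Z)) \rightarrow C^\bullet_c(Z)
$$
which induces the Chern character and is strictly natural for proper simplicial maps.
\end{prop}

\begin{proof}
By multiplicativity and the choice of $z$, the universal class takes the same value on homology classes $x$ and
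$b(x)$. It therefore defines a linear functional on $H_0(M(\CC))$. We shall represent this functional by a
cocycle which vanishes near the base point.

Let $V \subset \U(\CC)$ be the set of unitaries whose spectrum does not contain $-1$. This is an open
neighbourhood of the base point, and the logarithm contracts it. A homomorphism $\phi$ lies in $V$ iff it kills
all functions supported in some interval $(-\epsilon,\epsilon)$. If $f$ is such a function, then so are the
entries of $f(D_v)$, by the formula for the eigenvalues. Hence $\beta(V \wedge S^2) \subset V$, and the chains in
$V$ form an acyclic subcomplex of $M(\CC)$. Passing to the quotient by this subcomplex, we see that our functional
is induced by a linear map $c: M_0(\CC) \rightarrow \CC$ which vanishes on boundaries and on chains in $V$. We fix
$c$ once and for all, and view it as a cocycle on $\U(\CC)$ which is zero in even degrees, represents $\ch$, and
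satisfies $c \circ b = c$.

For an oriented simplex $\sigma = [v_0,\dots,v_p]$ of $Z$ let
$$
\tilde{\sigma} = \frac{1}{(p+1)!} \sum_{\rho \in S_{p+1}} \sgn(\rho)\, \langle v_{\rho(0)},\dots,v_{\rho(p)} \rangle
$$
be the alternating average of its affine parametrizations. This defines a chain map from simplicial to singular
chains which is natural for all simplicial maps. Using the evaluation map
$e: Z \times \U(C_0(Z)) \rightarrow \U(\CC)$ we put
$$
\gamma(x)(\sigma) = c(e_*(\tilde{\sigma} \times x)), \qquad x \in \tilde{C}_\bullet(\U(C_0(Z))).
$$
The chain $x$ is carried by a compact set $T \subset \U(C_0(Z))$, and $e(y,T) \subset V$ for all $y$ outside a
compact subset of $Z$. So $\gamma(x)$ has finite support. Since $\beta$ commutes with evaluation and $\times$ is
associative, we have $e_*(\tilde{\sigma} \times b(x)) = b(e_*(\tilde{\sigma} \times x))$. Hence
$\gamma \circ b = \gamma$, and $\gamma$ descends to a map of degree zero on $M(C_0(Z))$. As $c$ is a cocycle,
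the Leibniz rule gives
$$
\gamma(\partial x)(\sigma) = (-1)^{p-1}\gamma(x)(\partial\sigma),
$$
so $\gamma$ is a chain map. Naturality is immediate from the formula.

An element of $K_1(C_0(Z))$ is given by a point of $\U(C_0(Z))$, that is, by a map $u: Z \rightarrow \U(\CC)$ which
tends to the base point at infinity. The map $\gamma$ sends its Hurewicz image to $u^*c$. An element of
$K_0(C_0(Z))$ is given by a loop, that is, by a map $u: Z \times S^1 \rightarrow \U(\CC)$, and is sent to the slant
product of $u^*c$ with the fundamental cycle of $S^1$. In both cases this is the Chern character. By proposition
\ref{propM} it follows that $\gamma$ is a quasi-isomorphism.
\end{proof}

\section{Localization at elliptic elements} \label{secloc}

In this section we associate a complex of equivariant sheaves to every $G$-$C^*$-algebra and determine it for
algebras of functions on simplicial complexes.

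We begin with the profinite completion $\Zh$ of the integers. Let $\Lambda$ be its dual group and let
$R = \CC[\Lambda]$ be its complexified representation ring. We view $\CC$ as an $R$-module through
$\lambda \mapsto \lambda(1)$. This module is flat, because $R$ is an increasing union of semisimple algebras.

For a $\Zh$-$C^*$-algebra $B$ we have the Green-Julg isomorphism $K_*(B \rtimes \Zh) \cong K^{\Zh}_*(B)$ \cite{Julg}.
We choose the sign of the dual action of $\Lambda$ on $B \rtimes \Zh$ so that it induces multiplication by
characters on $K^{\Zh}_*(B)$. By functoriality $M(B \rtimes \Zh)$ is a complex of $R$-modules, and we set
$$
L(B) = M(B \rtimes \Zh) \otimes_R \CC.
$$
By flatness and proposition \ref{propM}, the homology of this complex is
$$
L_*(B) = (K^{\Zh}_*(B) \otimes \CC) \otimes_R \CC.
$$
Like equivariant $K$-theory, $L_*$ factors through $KK^{\Zh}$, has six-term exact sequences, and commutes with
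direct sums and inductive limits.

If $\Zh$ acts trivially on a simplicial complex $Z$, then $C_0(Z) \rtimes \Zh = C_0(Z \times \Lambda)$, with the
dual action given by translation. Moreover $C^\bullet_c(Z \times \Lambda) = C^\bullet_c(Z) \otimes R$. By naturality,
the map of proposition \ref{propgamma} for $Z \times \Lambda$ is $R$-linear. It induces a natural quasi-isomorphism
\begin{equation} \label{eqgammaL}
\gamma: L(C_0(Z)) \rightarrow C^\bullet_c(Z).
\end{equation}
The class of an equivariant vector bundle with isotypical components $W_\lambda$ is mapped to
$\sum_\lambda \lambda(1) \ch(W_\lambda)$.

Now let $t \in \Gell$. The map $n \mapsto t^n$ extends to a continuous homomorphism $\Zh \rightarrow G$. For a
$G$-$C^*$-algebra $A$ we write $A_t$ for the $\Zh$-$C^*$-algebra obtained by restriction along it. The next lemma
is an elementary case of the localization theorem \cite{Segal}.

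\begin{lemma} \label{lemmasegal}
For every $G$-simplicial complex $Y$ the composition
$$
\ch_t: L_*(C_0(Y)_t) \rightarrow L_*(C_0(Y^t)) \rightarrow H^*_c(Y^t)
$$
of restriction and \eqref{eqgammaL} is an isomorphism.
\end{lemma}

\begin{proof}
We have to show that $L_*(C_0(Y \setminus Y^t)) = 0$. The skeleta give a finite filtration of this algebra whose
subquotients are direct sums of algebras $S^pC(\Zh/m\Zh)$ with $m > 1$. The character
$\lambda(n) = \exp(2\pi i n/m)$ is trivial on $m\Zh$, so it acts as the identity on
$K^{\Zh}_*(C(\Zh/m\Zh)) = K_*^{m\Zh}(\CC)$. Since $\lambda(1) \neq 1$, we get $L_*(C(\Zh/m\Zh)) = 0$.
\end{proof}

We come to the main construction. Let $A$ be a $G$-$C^*$-algebra and let $U = tN$ be an elliptic coset. All elements
of $U$ induce the same automorphism of the fixed point algebra $A^N$. So $A^N \subset A_t$ is a $\Zh$-$C^*$-algebra
which depends only on $U$, and we denote it by $A_U$. If $U' \subset U$ then $A_U \subset A_{U'}$. Every $g \in G$
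induces an isomorphism $A_U \rightarrow A_{gUg^{-1}}$ of $\Zh$-$C^*$-algebras. For $g \in N$ we have
$gUg^{-1} = U$, and this isomorphism is the identity.

\begin{definition}
We let $\F(A)$ be the complex of sheaves on $\Gell$ associated to the presheaf $U \mapsto L(A_U)$ on the basis of
elliptic cosets.
\end{definition}

By the preceding remarks $G$ acts on $\F(A)$, and the sections coming from $L(A_{tN})$ are $N$-invariant. Thus
$\F(A)$ is a complex of equivariant sheaves, functorial in $A$. The union of the algebras $A_U$ with $t \in U$ is
dense in $A$, as one sees by averaging over small subgroups $N$. Hence the homology sheaves have the stalks
\begin{equation} \label{eqstalk}
\mathcal{H}_*(\F(A))_t = \varinjlim_{U \ni t} L_*(A_U) = L_*(A_t).
\end{equation}

To pass to $KK$-theory we use the following theorem of Thomsen \cite{Thomsen}, in the form given in
\cite[section 6]{Meyer}. Let $\Phi$ be a functor from separable $G$-$C^*$-algebras to an additive category. Assume
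that $\Phi$ is homotopy invariant, is split exact, and inverts the inclusions
$A \otimes \Comp(E) \rightarrow A \otimes \Comp(E \oplus E')$ for all nonzero separable $G$-Hilbert spaces $E$ and
$E'$. Then $\Phi$ extends uniquely to an additive functor on the Kasparov category $KK^G$. Applying this to
categories of arrows, we see that a natural transformation between two such functors remains natural on $KK^G$.

\begin{theorem} \label{thmfunctor}
The functor $\F$ extends to an additive functor $KK^G \rightarrow \D$. It sends extensions of $G$-$C^*$-algebras to
exact triangles. The isomorphisms \eqref{eqstalk} are natural on $KK^G$, and so is an isomorphism
$\F(SA) \cong \F(A)[1]$.
\end{theorem}

\begin{proof}
The functors $A \mapsto A^N$, $B \mapsto B \rtimes \Zh$ and $- \otimes_R \CC$ are exact, and so are filtered
colimits. Hence proposition \ref{propM} shows, on stalks, that for an invariant closed ideal $I \subset A$ the map
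$\F(I) \rightarrow \F(A)$ is injective and $\F(A)/\F(I) \rightarrow \F(A/I)$ is a quasi-isomorphism. This gives a
natural exact triangle
$$
\F(I) \rightarrow \F(A) \rightarrow \F(A/I) \rightarrow \F(I)[1].
$$
In particular $\F$ is split exact. By \eqref{eqstalk}, every equivariant $*$-homomorphism which is invertible in
$KK^G$ induces a quasi-isomorphism. This applies to the stabilization maps and to the inclusion
$A \rightarrow C([0,1],A)$ of constant functions. Both evaluation maps are left inverse to the latter, so $\F$ is
homotopy invariant. Therefore $\F$ extends to $KK^G$.

The cone $C_0((0,1],A)$ is contractible, so the triangle of the extension
$SA \rightarrow C_0((0,1],A) \rightarrow A$ yields $\F(SA) \cong \F(A)[1]$. This isomorphism and \eqref{eqstalk}
are natural for $*$-homomorphisms, and hence on $KK^G$.
\end{proof}

\begin{theorem} \label{thmcomparison}
For every $G$-simplicial complex $Y$ there is a quasi-isomorphism
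$$
\F(C_0(Y)) \rightarrow \C(Y)
$$
which is natural for proper equivariant simplicial maps and induces $\ch_t$ on the homology of the stalk at $t$.
\end{theorem}

\begin{proof}
For an elliptic coset $U$ let $Y^U$ be the union of the subcomplexes $Y^s$ with $s \in U$. The restriction map
$C_0(Y)_U \rightarrow C_0(Y^U)$ is equivariant for the trivial action of $\Zh$ on $Y^U$. Indeed, if $y \in Y^s$ with
$s \in U$, then the generator of $\Zh$ acts on $f \in C_0(Y)_U$ as $s$ does, and $(s \cdot f)(y) = f(y)$. Using
\eqref{eqgammaL} we obtain chain maps
$$
L(C_0(Y)_U) \rightarrow L(C_0(Y^U)) \xrightarrow{\ \gamma\ } C^\bullet_c(Y^U) \rightarrow \Gamma(U,\C(Y)),
$$
where the last arrow sends $\omega$ to the section $s \mapsto \omega|_{Y^s}$. Since $\gamma$ is strictly natural,
these maps commute with shrinking $U$, with the action of $G$, and with proper equivariant simplicial maps. They
therefore define a natural morphism of complexes of equivariant sheaves. Naturality of $\gamma$ for the inclusions
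$Y^t \subset Y^U$ shows that it induces $\ch_t$ on the homology \eqref{eqstalk} of the stalk at $t$. Lemma
\ref{lemmasegal} finishes the proof.
\end{proof}

\section{The equivariant Chern character} \label{secchern}

In this section we define the character and prove the main theorem. For $G$-$C^*$-algebras $A$ and $B$ let
$$
\Theta(A,B): KK^G(A,B) \otimes \CC \rightarrow \D(\F(A),\F(B))
$$
be the linear map induced by $\F$.

We need two standard properties of $KK^G$, for which we refer to \cite[sections 2 and 3]{MN}. Firstly, $KK^G$ is
triangulated, and its exact triangles are, up to isomorphism, those of extensions with an equivariant completely
positive contractive section. Hence theorem \ref{thmfunctor} shows that the target of $\Theta$, like its source, is
cohomological in $A$ and homological in $B$. Secondly, for a compact open subgroup $P \subset G$ there is the
reciprocity isomorphism
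\begin{equation} \label{eqfrob}
KK^G(C_0(G/P),B) \cong KK^P(\CC,B) = K^P_0(B).
\end{equation}
It restricts a class to $P$ and evaluates it on the characteristic function of the point $eP$.

\begin{lemma} \label{lemmacells}
Let $\eta$ be a natural transformation between two homological, or two cohomological, functors on $KK^G$, and let $Z$
be a $G$-simplicial complex. Put $I_p = \bigoplus_\sigma C_0(G/G_\sigma)$, where $\sigma$ runs through
representatives for the orbits of $p$-simplices of $Z$. If $\eta$ is bijective on $S^jI_p$ for all $j, p \geq 0$,
then it is bijective on $S^jC_0(Z)$ for all $j \geq 0$.
\end{lemma}

\begin{proof}
The skeleta $Z_p$ of $Z$ give extensions
$$
0 \rightarrow S^pI_p \rightarrow C_0(Z_p) \rightarrow C_0(Z_{p-1}) \rightarrow 0.
$$
An equivariant completely positive contractive section is obtained by extending a function over each $p$-simplex
linearly along the rays to the barycentre, where it is given the value $0$. The claim follows by induction on $p$,
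using Bott periodicity and the five lemma.
\end{proof}

\begin{prop} \label{proporbit}
Let $P \subset G$ be a compact open subgroup and let $Y$ be a $G$-simplicial complex. Then
$\Theta(C_0(G/P),S^jC_0(Y))$ is bijective for all $j \geq 0$.
\end{prop}

\begin{proof}
Let $B$ be any $G$-$C^*$-algebra. By theorem \ref{thmcomparison}, \eqref{eqorbit} and \eqref{eqfrob} we may view
$\Theta(C_0(G/P),B)$ as a map
$$
\chi_B: K^P_0(B) \otimes \CC \rightarrow \Gamma(P,\mathcal{H}_0(\F(B)))^P.
$$
The isomorphism \eqref{eqorbit} evaluates a morphism on the canonical section of $\C(G/P)$ over $P$. The germ of this
section at $t$ corresponds under $\ch_t$ to the class of the characteristic function of $eP$. Since \eqref{eqstalk}
is natural on $KK^G$, it follows that the germ of $\chi_B(x)$ at $t \in P$ is the image of $x$ under the restriction
map $K^P_0(B) \rightarrow L_0(B_t)$. This description involves only the action of $P$ on $B$, and so does the
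restriction of $\F(B)$ to $P$. We may therefore assume that $G = P$.

The source and the target of $\chi$ are then homological functors on $KK^P$ which commute with countable direct sums.
For the target, the latter follows from \eqref{eqstalk} and the compactness of $P$. By lemma \ref{lemmacells} and Bott
periodicity it suffices to consider $B = C(P/Q)$ and $B = SC(P/Q)$ for an open subgroup $Q \subset P$. In the second
case both sides vanish. In the first case $K^P_0(B)$ is the representation ring $R(Q)$. By theorem
\ref{thmcomparison} the target is $\Gamma(P,\C(P/Q))^P$, which is the space of locally constant class functions on
$Q$. By the formula following \eqref{eqgammaL}, a representation $W$ of $Q$ is mapped to the function whose value at
$t$ is $\sum_\lambda \lambda(1) \dim W_\lambda$, the trace of $t$ on $W$. So $\chi_B$ is the character map. It is
bijective by the character theory of the finite quotients of $Q$.
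\end{proof}

Let $X$ and $Y$ be $G$-simplicial complexes with $X$ proper. For $n = 0,1$ we define $ch^G_n$ as the composition
\begin{align*}
KK^G_n(C_0(X),C_0(Y)) &= KK^G(C_0(X),S^nC_0(Y)) \\
&\rightarrow \D(\F(C_0(X)),\F(C_0(Y))[n]) \\
&\cong \D(\C(X),\C(Y)[n]) \cong \bigoplus_{j \in \ZZ} H^{n+2j}_G(X,Y)
\end{align*}
of the maps given by theorem \ref{thmfunctor}, theorem \ref{thmcomparison} and proposition \ref{prophom}.

\begin{theorem} \label{thmmain}
Let $G$ be a second countable, locally compact and totally disconnected group. Let $X$ and $Y$ be finite dimensional
locally finite $G$-simplicial complexes with $X$ proper. The Chern character
$$
ch^G_*: KK^G_*(C_0(X),C_0(Y)) \rightarrow \bigoplus_{j \in \ZZ} H^{*+2j}_G(X,Y)
$$
is natural for proper equivariant simplicial maps in both variables, and it sends Kasparov products with at least one
even factor to composition products. If $X$ is $G$-finite, it induces an isomorphism
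$$
KK^G_*(C_0(X),C_0(Y)) \otimes_{\ZZ} \CC \cong \bigoplus_{j \in \ZZ} H^{*+2j}_G(X,Y).
$$
\end{theorem}

\begin{proof}
The first two assertions hold because $\F$ is a functor on $KK^G$ and all identifications above are natural.

Suspension is an autoequivalence of $KK^G$ which $\F$ carries to the shift. So $\Theta(A,B)$ is bijective iff
$\Theta(SA,SB)$ is. By Bott periodicity, $\Theta(SA,B)$ is then bijective iff $\Theta(A,SB)$ is. Fix
$B = S^nC_0(Y)$. Proposition \ref{proporbit} now shows that $\Theta(S^jC_0(G/P),B)$ is bijective for all $j$ and all
compact open subgroups $P$. If $X$ is proper and $G$-finite, the algebras $I_p$ of lemma \ref{lemmacells} for $Z = X$
are finite direct sums of such algebras $C_0(G/P)$. Applying that lemma to $\Theta(-,B)$, we conclude that
$\Theta(C_0(X),B)$ is bijective.
\end{proof}

\section{The fixed point formula and cosheaf homology} \label{secfixed}

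In this section we record two consequences of the construction. The first relates $ch^G_*$ to the classical Chern
character. An element of $\D(\C(X),\C(Y))$ induces a map $H^*_c(X^t) \rightarrow H^*_c(Y^t)$ for every
$t \in \Gell$.

\begin{prop}
Let $x \in KK^G_0(C_0(X),C_0(Y))$ and $t \in \Gell$. The map $H^*_c(X^t) \rightarrow H^*_c(Y^t)$ induced by
$ch^G_0(x)$ is $\ch_t \circ\, x_t \circ \ch_t^{-1}$, where $x_t: L_*(C_0(X)_t) \rightarrow L_*(C_0(Y)_t)$ is the
Kasparov product with the restriction of $x$ to $\Zh$.
\end{prop}

\begin{proof}
Combine the naturality of \eqref{eqstalk} on $KK^G$ with theorem \ref{thmcomparison}.
\end{proof}

For example, let $G$ be profinite, let $X$ be a point, and let $W$ be an equivariant vector bundle on a finite complex
$Y$. Then $ch^G_0(W)$ is the section whose value at $t$ is $\sum_\mu \mu \ch(W_\mu)$, where $W_\mu$ is the
$\mu$-eigenbundle of $t$ on $W|_{Y^t}$. This is the formula for the character of Baum and Schneider in this
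situation, see \cite[section 7]{Voigt}. We do not compare $ch^G_*$ with the transformation of \cite{Voigt} in general.

Finally we take $Y$ to be a point. For a proper $G$-simplicial complex $X$, the group $K^G_*(X)$ is the direct limit
of the groups $KK^G_*(C_0(X'),\CC)$ over all $G$-finite subcomplexes $X' \subset X$. The cosheaf homology $H^G_*(X)$
of \cite{BCH} is the homology of the complex whose $p$-chains are the direct sum, over the orbits of $p$-simplices
$\sigma$, of the spaces of locally constant class functions on $G_\sigma$. Its boundary is given by induction to the
stabilizers of faces. We grade it by parity.

\begin{theorem} \label{thmhom}
For every proper $G$-simplicial complex $X$, not necessarily finite dimensional or locally finite, there is a natural
isomorphism $K^G_*(X) \otimes_{\ZZ} \CC \cong H^G_*(X)$. In particular, this holds for a simplicial model of the
universal proper $G$-space $\underline{E}G$.
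\end{theorem}

\begin{proof}
A $G$-finite subcomplex $X'$ is finite dimensional and locally finite. By the proof of proposition \ref{prophom}, the
group $H^*_G(X',\mathrm{pt})$ is computed by the complex $\Hom(\C(X'),\C(\mathrm{pt}))$. Its elements are equivariant
families of locally constant functions $\phi_\sigma$ on the groups $G_\sigma$, that is, cosheaf chains. Up to a sign
depending only on the degree, the boundary of such a family is
$$
(\partial\phi)_\tau(t) = \sum_{\sigma \supset \tau,\ t \in G_\sigma} [\sigma:\tau]\, \phi_\sigma(t),
$$
where $[\sigma:\tau]$ is the incidence number. This is the Frobenius formula for induced class functions. The claim
now follows from theorem \ref{thmmain} by passing to the limit over $X'$.
\end{proof}

\end{document}
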